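\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\env}{\mathtt{e}_{1/M}\varphi}
\newcommand{\SM}{\mathcal{S}_M}
\newcommand{\Ctwo}{\mathcal{C}^2}
\DeclareMathOperator{\tr}{tr}
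\DeclareMathOperator{\blkdiag}{blkdiag}

\title{Optimal subgradient methods for directional stationarity\\ based on a reverse descent lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgradient methods for upper-$\Ctwo$ functions approach Clarke stationary points, at which the objective may still decrease linearly in some direction. In this paper we determine the oracle complexity of the stronger goal of directional stationarity, measured by the gap between the function and its Moreau envelope with parameter $1/M$. Let the descent lemma hold on $\R^n$ with constant $L$, and let $\Delta$ bound the initial optimality gap. We present a nonmonotone perturbed subgradient method which, after $O(L\Delta/\eps^2)$ queries and with probability at least $3/4$, returns a point where the gradient has norm at most $\eps$ and the descent lemma also holds \emph{in reverse}, on the whole space, with a constant $M=O(nL)$. The number of queries does not depend on the dimension and is optimal already for smooth functions. The order of $M$ is optimal too: for smaller $M$, the complexity is $(1+L/M)^{n/2}$ up to a polynomial factor. We also give a stopping test of polylogarithmic cost. For the minimum sum-of-squares clustering problem, $M$ depends only on the dimension of the data, and not on the number of points or clusters.
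\end{abstract}

\section{Introduction}

In this work, we ask how expensive it is to compute directionally stationary points of
\begin{equation}\label{eq:P}\tag{P}
\min_{x\in\R^n}\varphi(x),
\end{equation}
where $\varphi:\R^n\to\R$ is upper-$\Ctwo$. Such a function is locally a minimum of a compact family of $\Ctwo$ functions. The class contains Moreau envelopes, clustering objectives, and all difference of convex (DC) functions whose first component has a locally Lipschitz gradient.

Arag\'on-Artacho, Campoy, P\'erez-Aros and Torregrosa-Bel\'en~\cite{ACPT} characterized these functions by a local descent lemma that is valid for every Clarke subgradient. On this basis they designed a nonmonotone line search method whose accumulation points are Clarke stationary. Their approach has since been carried over to manifolds, with a Kurdyka--{\L}ojasiewicz analysis~\cite{KL}, and to constrained and stochastic problems~\cite{KKL,AJPT}. Clarke stationarity, however, is a weak conclusion for this class. It asks that \emph{some} subgradient vanish, whereas at a local minimizer \emph{all} of them do. The latter property is equivalent to the absence of directions of linear descent, and is known as directional stationarity, or d-stationarity.

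Closing this gap is a long-standing aim in DC programming. Pang, Razaviyayn and Alvarado~\cite{PRA} reached d-stationary points when the concave part is given by a finite list of smooth pieces, and iteration bounds for methods of this kind appear in~\cite{LZS}. These methods enumerate or sample the nearly active pieces, of which there can be exponentially many. The methods in~\cite{BH,ACV} probe a positive spanning set instead, and such a set has at least $n+1$ directions. Random perturbations yield almost sure convergence without either device~\cite{FY,GH}. In particular, Greenstein and Hallak~\cite{GH} show that adding one random direction step per iteration makes all accumulation points d-stationary. The rate they preserve concerns the residual of the underlying method, while d-stationarity is obtained only in the limit. To our knowledge, neither a dimension-free upper bound nor a sharp lower bound was available for d-stationarity of upper-$\Ctwo$ functions. The complexity theory of Lipschitz functions~\cite{Zhang,KS,Kornowski} does not provide one, since it mainly deals with relaxations of Clarke stationarity.

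A quantitative theory needs a suitable measure. The slope of $\varphi$ at a point will not do: it can tend to zero along a sequence whose limit is not d-stationary (Example~\ref{ex:kink}). Given $M>0$, we call $x$ an \emph{$(M,\eps)$-stationary point} if
\begin{equation}\label{eq:intro}
\varphi(y)\ge\varphi(x)-\frac{\eps^2}{2M}-\frac M2\|y-x\|^2,\quad\text{for all }y\in\R^n.
\end{equation}
For fixed $M$, every limit of such points as $\eps\to0$ is d-stationary. For weakly convex functions and large $M$, conditions of this type are standard~\cite{DD}, and they involve a convex proximal problem. In our setting the proximal problem behind~\eqref{eq:intro} is, in general, nonconvex for every $M$.

Suppose that the descent lemma holds globally with constant $L$, and that $\Delta$ bounds the initial optimality gap. Our contributions are the following.
\begin{itemize}
\item We give a randomized nonmonotone subgradient method (Algorithm~\ref{alg:1}) which needs $O(L\Delta/\eps^2)$ queries to return, with probability at least $3/4$, a point $x$ with $\|\nabla\varphi(x)\|\le\eps$ and
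\[
\varphi(y)\ge\varphi(x)+\langle\nabla\varphi(x),y-x\rangle-\frac M2\|y-x\|^2,\quad\text{for all }y\in\R^n,
\]
where $M=600\,nL$ (Theorem~\ref{t:main}). This implies~\eqref{eq:intro}. Thus d-stationarity costs no more, up to a constant factor, than finding a small gradient of a smooth function. The method accepts Newton-type directions, and $nL$ can be replaced by a bound on the trace of the Hessians of the pieces.
\item We give a randomized test for~\eqref{eq:intro} of polylogarithmic cost, which also raises the success probability to any prescribed level (Section~\ref{sect:test}).
\item We show that for smaller $M$ the complexity of~\eqref{eq:intro} is $(1+L/M)^{n/2}$, up to a factor polynomial in $n$ and $L\Delta/\eps^2$ (Theorem~\ref{t:complexity}). Hence dimension-free bounds require $M=\Omega(nL)$, and the threshold for polynomial complexity is $M\asymp nL/\log n$. Dimension-free bounds are impossible for deterministic methods, and polynomial bounds are impossible for general DC functions.
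\end{itemize}

The idea behind the first result is that concave kinks help a random walk. Gaussian noise of variance $t$ raises the expected value of $\varphi$ by at most $nLt/2$. If the reverse descent lemma fails at a point, then noise of a suitable variance $t$ \emph{lowers} the expected value by an amount of order $Mt$. Since $\varphi$ is bounded below, this can happen only during a fraction $O(nL/M)$ of the time. The method never has to locate a kink or simulate the walk at fine scales.

The paper is structured as follows. Section~\ref{sect:prel} fixes the notation. Section~\ref{sect:reverse} introduces the stationarity measure and proves the reverse descent lemma. The method is analyzed in Section~\ref{sect:method} and the stopping test in Section~\ref{sect:test}. Section~\ref{sect:complexity} contains the bounds for arbitrary $M$, Section~\ref{sect:mssc} treats clustering, and Section~\ref{sect:conc} concludes.

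\section{Preliminaries and notation}\label{sect:prel}

We use the Euclidean norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$ of $\R^n$. The volume of the unit ball is $\omega_n$, and $[a]^+:=\max\{a,0\}$. The letter $u$ always denotes a standard Gaussian vector in $\R^n$, independent of everything introduced before it.

We write $\partial\varphi$ for the Clarke subdifferential. A function is \emph{upper-$\Ctwo$} if every point has a convex neighborhood on which $\varphi-\kappa\|\cdot\|^2$ is concave for some $\kappa\ge0$; see~\cite[Theorem~10.33]{RW} and~\cite[Proposition~3.2]{ACPT} for equivalent descriptions. Such a function is locally Lipschitz, $\partial\varphi(x)=\{\nabla\varphi(x)\}$ wherever it is differentiable, and its directional derivatives are
\[
\varphi'(x;d)=\min_{w\in\partial\varphi(x)}\langle w,d\rangle .
\]
A point $x$ is \emph{d-stationary} if $\varphi'(x;d)\ge0$ for all $d$, that is, if $\partial\varphi(x)=\{0\}$. The \emph{Moreau envelope} of $\varphi$ with parameter $1/M$ is
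\[
\env(x):=\inf_{y\in\R^n}\Big\{\varphi(y)+\frac M2\|y-x\|^2\Big\}.
\]

A \emph{query} at $x$ returns $\varphi(x)$ and one element of $\partial\varphi(x)$, chosen by the oracle. An algorithm makes queries adaptively, possibly using randomness, and then outputs a point. All selection rules are assumed to be measurable.

\section{Upper-$\Ctwo$ functions and the reverse descent lemma}\label{sect:reverse}

Complexity bounds require a descent lemma with uniform constants. It will be useful to record the trace of the quadratic term as well as its norm.

\begin{assumption}\label{a:main}
The function $\varphi:\R^n\to\R$ is bounded below, and there are $L,\Lambda>0$ with the following property. For each $x\in\R^n$ there exist $w\in\R^n$ and a symmetric positive semidefinite matrix $H$, with $\lambda_{\max}(H)\le L$ and $\tr H\le\Lambda$, such that
\begin{equation}\label{eq:model}
\varphi(y)\le\varphi(x)+\langle w,y-x\rangle+\frac12\langle H(y-x),y-x\rangle,\quad\text{for all }y\in\R^n.
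\end{equation}
\end{assumption}

Under this assumption $\varphi-\frac L2\|\cdot\|^2$ is touched from above by an affine function at every point, so it is concave. Hence $\varphi$ is upper-$\Ctwo$ and
\begin{equation}\label{eq:descent}
\varphi(y)\le\varphi(x)+\langle w,y-x\rangle+\frac L2\|y-x\|^2,\quad\text{for all }x,y\in\R^n,\ w\in\partial\varphi(x).
\end{equation}
Conversely, a function that is bounded below and satisfies~\eqref{eq:descent} fulfills Assumption~\ref{a:main} with $H=LI$ and $\Lambda=nL$. Functions that are only locally of this form are discussed in Remark~\ref{r:local}.

\begin{definition}\label{d:main}
Let $M>0$. A point $x$ is \emph{$M$-supported} if there is $w\in\R^n$ such that
\begin{equation}\label{eq:reverse}
\varphi(y)\ge\varphi(x)+\langle w,y-x\rangle-\frac M2\|y-x\|^2,\quad\text{for all }y\in\R^n.
\end{equation}
It is \emph{$(M,\eps)$-stationary} if $\SM(x)\le\eps$, where $\SM(x):=\sqrt{2M\big(\varphi(x)-\env(x)\big)}$.
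\end{definition}

The inequality $\SM(x)\le\eps$ is the same as~\eqref{eq:intro}. The normalization is that of the proximal Polyak--{\L}ojasiewicz inequality~\cite{KNS}, and it makes $\SM$ comparable to the norm of a gradient. The next result explains what the two notions guarantee.

\begin{proposition}\label{p:measure}
Under Assumption~\ref{a:main}, the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item The function $\SM$ is continuous, and its zeros are d-stationary.
\item If~\eqref{eq:reverse} holds, then $\varphi$ is differentiable at $x$, $w=\nabla\varphi(x)$ and $\SM(x)\le\|w\|$.
\item If $M\ge L$, then $\|w\|\le\sqrt2\,\SM(x)$ for all $w\in\partial\varphi(x)$. Moreover,
\[
\|v\|\le3\big(\SM(x)+M\|y-x\|\big),\quad\text{for all }y\in\R^n\text{ and all }v\in\partial\varphi(y).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $\env-\frac M2\|\cdot\|^2$ is finite and concave, hence continuous. If $\SM(x)=0$, then $x$ minimizes $\varphi+\frac M2\|\cdot-x\|^2$, so $\varphi'(x;\cdot)\ge0$.

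(ii) Let $v\in\partial\varphi(x)$. By~\eqref{eq:descent} and~\eqref{eq:reverse}, $\langle w-v,y-x\rangle\le\frac{L+M}2\|y-x\|^2$ for all $y$, so $v=w$. The same two inequalities then give differentiability. Finally, \eqref{eq:reverse} yields $\env(x)\ge\varphi(x)-\|w\|^2/(2M)$.

(iii) Set $\eps:=\SM(x)$. By~\eqref{eq:descent}, $\env(x)\le\varphi(x)-\|w\|^2/(2(L+M))$, whence $\|w\|^2\le2\eps^2$. Now let $r:=\|y-x\|$ and $y':=y-v/(3M)$. Using~\eqref{eq:descent} at $y$, the bound $\|y'-x\|^2\le2r^2+2\|v\|^2/(9M^2)$, and then~\eqref{eq:descent} at $x$, we get
\begin{align*}
\varphi(x)-\frac{\eps^2}{2M}\le\varphi(y')+\frac M2\|y'-x\|^2
&\le\varphi(y)+Mr^2-\frac{\|v\|^2}{6M}\\
&\le\varphi(x)+\sqrt2\,\eps r+\frac{3M}2r^2-\frac{\|v\|^2}{6M}.
\end{align*}
Therefore $\|v\|^2\le3\eps^2+6\sqrt2\,\eps Mr+9M^2r^2\le9(\eps+Mr)^2$.
\end{proof}

\begin{example}[A small slope is not enough]\label{ex:kink}
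Let $\varphi(x)=\frac12x^2-[x]^+$ on $\R$, a standard example in DC programming (cf.~\cite{PRA}). Gradient steps of size $1/2$ from $x_0=-1$ produce $x_k=-2^{-k}$. The function is smooth around each iterate and $\nabla\varphi(x_k)\to0$, yet $\varphi'(0;1)=-1$. The measure $\SM$ detects this, since $\SM(x_k)^2\to\SM(0)^2=M/(M+1)$.
\end{example}

\begin{example}[Finite minima]
Suppose that $\varphi$ is bounded below and is, near $x$, the minimum of finitely many $\Ctwo$ functions. If $x$ is d-stationary, the gradients of all active pieces vanish at $x$. Then $\varphi(y)\ge\varphi(x)-C\|y-x\|^2$ near $x$ for some $C$, and so $\SM(x)=0$ for all large $M$. For these functions, the zeros of the measures $\SM$ are therefore exactly the d-stationary points.
\end{example}

We now look for a condition ensuring that a point is $M$-supported. Define the \emph{defect} and the \emph{maximal defect} by
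\[
D(x,t):=\varphi(x)+\frac{\Lambda t}2-\E\,\varphi(x+\sqrt t\,u),\qquad D^*(x):=\sup_{t>0}\frac{D(x,t)}t .
\]
Since $\varphi$ is bounded below and grows at most quadratically, $D$ is finite and continuous on $\R^n\times[0,\infty)$. Taking expectations in~\eqref{eq:model} shows that $D\ge0$. Variances of independent Gaussians add, so
\begin{equation}\label{eq:semigroup}
D(x,t+t')=D(x,t)+\E\,D(x+\sqrt t\,u,t'),\quad\text{for all }t,t'\ge0.
\end{equation}
In particular, $D(x,\cdot)$ is nondecreasing.

For each $x$ we fix a pair $(w,H)$ satisfying~\eqref{eq:model}, and we set
\[
\psi_x(z):=\varphi(x+z)-\varphi(x)-\langle w,z\rangle .
\]
Thus $\psi_x(z)\le\frac12\langle Hz,z\rangle$ and $D(x,t)=\Lambda t/2-\E\,\psi_x(\sqrt t\,u)$. The following lemma says that one point where $\psi_x$ is very negative gives an upper bound on an entire half-space.

\begin{lemma}\label{l:half}
Let Assumption~\ref{a:main} hold, and suppose that $\psi_x(y)\le-a$ and $\|y\|\le r$, where $a,r>0$. Then there are a unit vector $\nu$ and a positive semidefinite matrix $H'$ with $\tr H'\le\Lambda$ such that
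\[
\psi_x(z)\le-\frac ar\langle\nu,z\rangle+\frac12\langle H'z,z\rangle,\quad\text{whenever }\langle\nu,z\rangle\ge r.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:model} at the point $x+y$, call its matrix $H'$, and expand the right-hand side around $x$. This gives $b\in\R$ and $v\in\R^n$ such that
\[
\psi_x(z)\le b-\langle v,z\rangle+\frac12\langle H'z,z\rangle,\quad\text{for all }z,
\]
with equality at $z=y$. Taking $z=0$ gives $b\ge0$. Taking $z=y$ gives $b-\langle v,y\rangle\le-a$, so $\|v\|\ge(a+b)/r$. Let $\nu:=v/\|v\|$. If $\langle\nu,z\rangle\ge r$, then
\[
b-\langle v,z\rangle\le b-\frac{a+b}r\langle\nu,z\rangle\le-\frac ar\langle\nu,z\rangle .\qedhere
\]
\end{proof}

\begin{proposition}[Reverse descent lemma]\label{p:reverse}
Under Assumption~\ref{a:main}, a point $x$ is $M$-supported whenever $M\ge9D^*(x)+\frac92\Lambda$.
\end{proposition}

\begin{proof}
If $x$ is not $M$-supported, there is $y\ne0$ with $\psi_x(y)<-Mr^2/2$, where $r:=\|y\|$. Apply Lemma~\ref{l:half} with $a:=Mr^2/2$, and let $g:=\langle\nu,u\rangle$, which is a standard normal variable. We bound $\psi_x(ru)$ by the lemma when $g\ge1$, and by $\frac{r^2}2\langle Hu,u\rangle$ otherwise. This yields
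\[
\psi_x(ru)\le-\frac{Mr^2}2\,g\,\mathbf 1_{\{g\ge1\}}+\frac{r^2}2\langle(H+H')u,u\rangle .
\]
Since $\E[g\,\mathbf 1_{\{g\ge1\}}]=(2\pi e)^{-1/2}>2/9$, we obtain $\E\,\psi_x(ru)<(\Lambda-M/9)r^2$. Hence $D(x,r^2)>(M/9-\Lambda/2)r^2$, and so $M<9D^*(x)+\frac92\Lambda$.
\end{proof}

The maximal defect involves all scales $t$ at once. The next result controls all small scales by the defect at a single large one, with no loss depending on $n$ or on the number of scales.

\begin{proposition}\label{p:maximal}
Let Assumption~\ref{a:main} hold. Given $T,\theta>0$, set
\[
O:=\{z\in\R^n: D(z,t)>\theta t\text{ for some }t\in(0,T]\}.
\]
Then
\[
\int_0^T\Prob(x+\sqrt t\,u\in O)\,dt\le\frac{D(x,2T)}\theta,\quad\text{for all }x\in\R^n.
\]
\end{proposition}

\begin{proof}
Fix an integer $m\ge0$, and let $N:=2^m$ and $h:=T/N$. Define
\[
O_m:=\{z: D(z,ih)>\theta ih\text{ for some }i\in\{1,\dots,N\}\}
\]
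and
\[
V_j(z):=h\sum_{l=0}^{j-1}\Prob(z+\sqrt{lh}\,u\in O_m),\quad j=0,\dots,N.
\]
Then $V_j\le jh$, and $V_j(z)=V_i(z)+\E\,V_{j-i}(z+\sqrt{ih}\,u)$ for $0\le i\le j$. We prove by induction on $j$ that
\begin{equation}\label{eq:ind}
\theta V_j(z)\le D(z,jh+T),\quad\text{for all }z\in\R^n.
\end{equation}
The case $j=0$ is trivial. Let $j\ge1$ and fix $z$. There is $i\in\{1,\dots,N\}$ with $\theta V_i(z)\le D(z,ih)$: if $z\notin O_m$, take $i=1$, for which $V_1(z)=0$; if $z\in O_m$, take $i$ as in the definition of $O_m$. If $i>j$, then
\[
\theta V_j(z)\le\theta V_i(z)\le D(z,ih)\le D(z,jh+T).
\]
If $i\le j$, the induction hypothesis and~\eqref{eq:semigroup} give
\[
\theta V_j(z)\le D(z,ih)+\E\,D\big(z+\sqrt{ih}\,u,(j-i)h+T\big)=D(z,jh+T).
\]
This proves~\eqref{eq:ind}, and in particular $\theta V_N(x)\le D(x,2T)$.

The open sets $O_m$ increase with $m$, and their union is $O$ because $D(z,\cdot)$ is continuous. Fix $m_0$. The function $t\mapsto\Prob(x+\sqrt t\,u\in O_{m_0})$ is bounded, and it is continuous on $(0,T]$. For $m\ge m_0$, its left Riemann sum with step $h$ is at most $V_N(x)$. Letting $m\to\infty$ proves the assertion with $O_{m_0}$ in place of $O$, and it remains to let $m_0\to\infty$.
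\end{proof}

\begin{remark}
That semiconcave functions are touched from below by paraboloids on large sets is classical in the theory of elliptic equations. See Jensen's lemma~\cite[Lemma~A.3]{CIL} and the measure estimates in~\cite{CC}. Proposition~\ref{p:maximal} is a variant of the maximal ergodic inequality of Hopf, Dunford and Schwartz~\cite[Chapter~VIII]{DS}. What we need from the present formulation is that the constants are free of the dimension, and that the bound is a decrease of $\varphi$ which an algorithm can realize with one sample.
\end{remark}

\section{A perturbed nonmonotone subgradient method}\label{sect:method}

Each iteration of Algorithm~\ref{alg:1} first perturbs the current point, even if this increases the objective. From the perturbed point it tries a descent step and a random jump with heavy-tailed length, and it keeps the better of the two. Perturbing a gradient method is a familiar way of escaping smooth saddles~\cite{Jin}, and random trial steps are used in~\cite{GH}. Here the laws of the two variances matter: the uniform law allows us to apply Proposition~\ref{p:maximal}, and the heavy tail covers all larger scales at a constant cost.

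\begin{algorithm}[ht]
\caption{Perturbed Nonmonotone Subgradient Method}\label{alg:1}
\begin{algorithmic}[1]
\Require $x_0\in\R^n$; an integer $K\ge1$; $T>0$. All random draws are independent.
\For{$k=0,1,\dots,K-1$}
\State Draw $t_k$ uniformly in $[0,T]$ and $u_k\sim\mathcal N(0,I)$. Set $\xi_k:=x_k+\sqrt{t_k}\,u_k$.
\State Take $w_k\in\partial\varphi(\xi_k)$ and any $z_k$ with $\varphi(z_k)\le\varphi(\xi_k)-\|w_k\|^2/(2L)$.\label{step:descent}
\State Draw $j_k\in\{1,2,\dots\}$ with $\Prob(j_k=j)=3\cdot4^{-j}$, and $u_k'\sim\mathcal N(0,I)$.
\State Set $z_k':=\xi_k+2^{j_k}\sqrt T\,u_k'$.
\State Set $x_{k+1}:=z_k'$ if $\varphi(z_k')<\varphi(z_k)$, and $x_{k+1}:=z_k$ otherwise.
\EndFor
\State Draw $\kappa$ uniformly in $\{0,\dots,K-1\}$ and return $\xi_\kappa$.
\end{algorithmic}
\end{algorithm}

\begin{remark}[Realizing step~\ref{step:descent}]\label{r:step}
By~\eqref{eq:descent}, one can take $z_k=\xi_k-w_k/L$, and then an iteration makes three queries. One can also use a line search as in~\cite[Algorithm~1]{ACPT}. Let $d_k$ satisfy $\langle w_k,d_k\rangle\le-a\|d_k\|^2$ and $\|w_k\|\le b\|d_k\|$ for fixed $a,b>0$. By~\eqref{eq:descent}, monotone Armijo backtracking with parameters $\sigma,\beta\in(0,1)$ and trial step at least $\tau_{\min}$ accepts a stepsize of at least
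\[
\tau:=\min\{\tau_{\min},\,2a\beta(1-\sigma)/L\}.
\]
The decrease is then at least $\sigma\tau a\|w_k\|^2/b^2$, so step~\ref{step:descent} holds after enlarging $L$. This step may be followed by any number of further iterations, monotone or not, as long as the final value is no larger.
\end{remark}

We can now prove our main result.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:main} hold, and let $\Delta>0$ satisfy $\varphi(x_0)-\inf\varphi\le\Delta$. Run Algorithm~\ref{alg:1} with $T:=\Delta/(\Lambda K)$. Then the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item $\E\|w_\kappa\|^2\le\dfrac{5L\Delta}{2K}$ and $\E\,\varphi(\xi_\kappa)-\inf\varphi\le\dfrac{5\Delta}4$.
\item For all $\theta>0$ and $M>0$,
\[
\Prob\big(D^*(\xi_\kappa)>\theta\big)\le\frac{22\Lambda}{3\theta}
\quad\text{and}\quad
\Prob\big(\xi_\kappa\text{ is not $M$-supported}\big)\le\frac{75\Lambda}M .
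\]
\item If $K\ge20L\Delta/\eps^2$ and $M\ge600\Lambda$, then, with probability at least $3/4$, the function $\varphi$ is differentiable at $\xi_\kappa$, $\|\nabla\varphi(\xi_\kappa)\|\le\eps$, and
\[
\varphi(y)\ge\varphi(\xi_\kappa)+\langle\nabla\varphi(\xi_\kappa),y-\xi_\kappa\rangle-\frac M2\|y-\xi_\kappa\|^2,\quad\text{for all }y\in\R^n.
\]
In that event, $\xi_\kappa$ is $(M,\eps)$-stationary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma_k:=\varphi(\xi_k)-\varphi(x_{k+1})$. By construction,
\begin{equation}\label{eq:gain}
\Gamma_k\ge\max\Big\{\frac{\|w_k\|^2}{2L},\ [\varphi(\xi_k)-\varphi(z_k')]^+\Big\}.
\end{equation}
We set
\[
A:=\frac\Delta K+\frac{\Lambda T}4=\frac{5\Lambda T}4,\qquad B:=2\Lambda+\frac{4A}{3T}=\frac{11\Lambda}3,
\]
and split the argument into four claims.\smallskip

\noindent\textbf{Claim 1:} \textit{We have $\E[\Gamma_\kappa+D(x_\kappa,t_\kappa)]\le A$, and assertion (i) holds.}\smallskip

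By the definition of $D$,
\[
\E[\varphi(\xi_k)\mid x_k,t_k]=\varphi(x_k)+\frac{\Lambda t_k}2-D(x_k,t_k).
\]
Since $\inf\varphi\le\varphi(x_{k+1})\le\varphi(\xi_k)$ and $D\ge0$, an induction shows that $\varphi(x_k)$, $\varphi(\xi_k)$, $\Gamma_k$ and $D(x_k,t_k)$ are integrable. Moreover,
\[
\E\,\varphi(x_{k+1})=\E\,\varphi(x_k)+\frac{\Lambda T}4-\E[\Gamma_k+D(x_k,t_k)].
\]
Summing over $k$ and dividing by $K$ proves the first part of the claim. By~\eqref{eq:gain}, it follows that $\E\|w_\kappa\|^2\le2LA=5L\Delta/(2K)$. The two displayed identities also give $\E\,\varphi(\xi_k)\le\varphi(x_0)+K\Lambda T/4=\varphi(x_0)+\Delta/4$ for $k<K$.\smallskip

\noindent\textbf{Claim 2:} \textit{There is a measurable function $\Psi\ge0$ with $\E\,\Psi(\xi_\kappa)\le2\Lambda+\frac4{3T}\E\,\Gamma_\kappa\le B$ such that, for every $z\in\R^n$,}
\[
D(z,4T)\le T\,\Psi(z)\quad\textit{and}\quad D(z,t)\le t\,\Psi(z)\quad\textit{for all }t>T.
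\]

Let $T_j:=4^jT$ and define
\[
\Phi(z):=\sum_{j\ge1}3\cdot4^{-j}\Big[D(z,T_j)-\frac{\Lambda T_j}2\Big]^+,\qquad\Psi(z):=2\Lambda+\frac{4\Phi(z)}{3T}.
\]
The expression in brackets equals $\varphi(z)-\E\,\varphi(z+\sqrt{T_j}\,u)$. Hence~\eqref{eq:gain} and Jensen's inequality give $\E[\Gamma_k\mid\xi_k]\ge\Phi(\xi_k)$. Together with Claim~1, this proves the bound on $\E\,\Psi(\xi_\kappa)$. Keeping only the $j$-th term of $\Phi$, we get
\[
D(z,T_j)\le\frac{\Lambda T_j}2+\frac{4^j\Phi(z)}3=\frac{T_j}4\Psi(z),\quad\text{for all }j\ge1.
\]
The case $j=1$ is the first inequality. If $t>T$, there is $j\ge1$ with $t\le T_j<4t$, and then $D(z,t)\le D(z,T_j)\le t\,\Psi(z)$.\smallskip

\noindent\textbf{Claim 3:} \textit{If $O$ is the set in Proposition~\ref{p:maximal}, then $\Prob(\xi_\kappa\in O)\le B/\theta$.}\smallskip

Conditionally on $x_k$, Proposition~\ref{p:maximal} states that
\[
\Prob(\xi_k\in O\mid x_k)\le\frac{D(x_k,2T)}{\theta T}.
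\]
By the monotonicity of $D(x,\cdot)$, identity~\eqref{eq:semigroup}, and Claims~2 and~1,
\begin{align*}
\E\,D(x_\kappa,2T)&\le\E\,D(x_\kappa,t_\kappa+4T)=\E\,D(x_\kappa,t_\kappa)+\E\,D(\xi_\kappa,4T)\\
&\le\E\,D(x_\kappa,t_\kappa)+2\Lambda T+\frac43\E\,\Gamma_\kappa\le2\Lambda T+\frac{4A}3=BT,
\end{align*}
which proves the claim.\smallskip

\noindent\textbf{Claim 4:} \textit{Assertions (ii) and (iii) hold.}\smallskip

If $D^*(\xi_\kappa)>\theta$, then either $\xi_\kappa\in O$ or, by Claim~2, $\Psi(\xi_\kappa)>\theta$. Claim~3 and Markov's inequality give
\[
\Prob\big(D^*(\xi_\kappa)>\theta\big)\le\frac{2B}\theta=\frac{22\Lambda}{3\theta}.
\]
The second bound in (ii) is trivial if $M\le75\Lambda$. Otherwise, Proposition~\ref{p:reverse} and the first bound with $\theta=M/9-\Lambda/2$ show that the probability in question is at most $66\Lambda/(M-\frac92\Lambda)\le75\Lambda/M$.

Under the hypotheses of (iii), each of the events ``$\|w_\kappa\|>\eps$'' and ``$\xi_\kappa$ is not $M$-supported'' has probability at most $1/8$. Outside them, Proposition~\ref{p:measure}(ii) gives the conclusion.
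\end{proof}

\begin{remark}\label{r:local}
(i) The proof does not require an exact tuning of $T$. For any $T>0$ it gives
\[
\E\|w_\kappa\|^2\le\frac{2L\Delta}K+\frac{L\Lambda T}2,\qquad
\Prob\big(D^*(\xi_\kappa)>\theta\big)\le\frac1{3\theta}\Big(14\Lambda+\frac{8\Delta}{KT}\Big).
\]

(ii) The theorem applies to every upper-$\Ctwo$ function $\varphi$ with bounded sublevel sets. Let $c:=\varphi(x_0)+20\Delta$ and $\tilde\varphi:=\min\{\varphi,c\}$. The function $\tilde\varphi$ is constant outside the compact set $\{\varphi\le c\}$, and concavity is a local property. Therefore $\tilde\varphi-\frac L2\|\cdot\|^2$ is concave for some $L$, and we can run Algorithm~\ref{alg:1} on $\tilde\varphi$. By Theorem~\ref{t:main}(i), the output satisfies $\tilde\varphi(\xi_\kappa)<c$ except with probability at most $1/16$. In that case the two functions agree near $\xi_\kappa$, and the conclusion of (iii) passes from $\tilde\varphi$ to $\varphi\ge\tilde\varphi$.
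\end{remark}

\section{A stopping test}\label{sect:test}

Example~\ref{ex:kink} shows that stopping when $\|w_k\|$ is small says little about d-stationarity. We now give a rule that certifies $(M,\eps)$-stationarity with a prescribed confidence.

Let $x$ be a point where $\varphi$ is differentiable, so that $\psi_x$ is defined with $w=\nabla\varphi(x)$ and can be evaluated by one query. Let $\Delta'\ge\varphi(x)-\inf\varphi$ and $\delta\in(0,1)$. Set $\tau_i:=4^i\eps^2/M^2$, let $J$ be the least nonnegative integer with $\tau_J\ge2\Delta'/M$, and let $N:=\lceil400\ln((J+1)/\delta)\rceil$. For each $i\in\{0,\dots,J\}$, draw $N$ independent copies of $u$, and call a sample \emph{low} if
\[
\psi_x(\sqrt{\tau_i}\,u)\le-\frac{M\tau_i}{32}.
\]
The test \emph{accepts} $x$ if $\|w\|\le\eps/2$ and, for every $i$, fewer than $N/20$ samples are low.

\begin{proposition}\label{p:test}
Let Assumption~\ref{a:main} hold and let $M\ge320\Lambda$.
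\begin{enumerate}[label=(\roman*)]
\item If $\SM(x)>\eps$, the test accepts with probability at most $\delta$.
\item If $\|w\|\le\eps/2$ and $D^*(x)\le M/3200$, it accepts with probability at least $1-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $\|w\|\le\eps/2$. There is $y$ with
\[
\varphi(x+y)<\varphi(x)-\frac{Mr^2}2,\quad\text{where }r^2:=\|y\|^2+\frac{\eps^2}{M^2}.
\]
Since $|\langle w,y\rangle|\le\eps\|y\|/2\le Mr^2/4$, we have $\psi_x(y)\le-Mr^2/4$. Also $\tau_0\le r^2<2\Delta'/M$, so $r^2\le\tau_i\le4r^2$ for some $i\le J$. Apply Lemma~\ref{l:half} with $a:=Mr^2/4\ge M\tau_i/16$. We have $\Prob(\langle\nu,u\rangle\ge1)>0.15$, and Markov's inequality gives $\Prob(\langle H'u,u\rangle>20\Lambda)\le0.05$. Hence, with probability at least $0.1$,
\[
\psi_x(\sqrt{\tau_i}\,u)\le-\frac{M\tau_i}{16}+10\Lambda\tau_i\le-\frac{M\tau_i}{32}.
\]
By Hoeffding's inequality, the test accepts with probability at most $\exp(-2N\cdot0.05^2)\le\delta$.

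(ii) The random variable $\frac{\tau_i}2\langle Hu,u\rangle-\psi_x(\sqrt{\tau_i}\,u)$ is nonnegative, and its mean is at most $D(x,\tau_i)\le M\tau_i/3200$. It is at least $M\tau_i/32$ when the sample is low, so a sample is low with probability at most $0.01$. By Hoeffding's inequality, the test rejects with probability at most $(J+1)\exp(-2N\cdot0.04^2)\le\delta$.
\end{proof}

\begin{corollary}\label{c:whp}
In the setting of Theorem~\ref{t:main}, let $M\ge2\cdot10^5\Lambda$, $\eps^2\le L\Delta$ and $\delta\in(0,1/2)$. An $(M,\eps)$-stationary point can be found with probability at least $1-\delta$ using
\[
O\Big(\Big(\frac{L\Delta}{\eps^2}+\bar J\log\frac{\bar J}\delta\Big)\log\frac1\delta\Big)\text{ queries, where }\bar J:=\log\Big(3+\frac{M\Delta}{\eps^2}\Big).
\]
\end{corollary}

\begin{proof}
Make $m:=\lceil\log_2(2/\delta)\rceil$ independent runs of Algorithm~\ref{alg:1} with $K=\lceil80L\Delta/\eps^2\rceil$. Their outputs have densities, so they are almost surely points of differentiability. Discard the outputs whose value exceeds $\varphi(x_0)+5\Delta$. Test the others with $\Delta'=6\Delta$ and confidence parameter $\delta/(2m)$, and return any accepted point.

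By Theorem~\ref{t:main}, an output is discarded with probability at most $1/4$. It violates each of the two hypotheses of Proposition~\ref{p:test}(ii) with probability at most $1/8$. So, with probability at least $1-2^{-m}\ge1-\delta/2$, some output is kept and satisfies both hypotheses. With probability at least $1-\delta/2$, no test commits one of the two errors in Proposition~\ref{p:test}. In the intersection of these events some point is accepted, and every accepted point is $(M,\eps)$-stationary.
\end{proof}

\section{The complexity of directional stationarity}\label{sect:complexity}

Let $\mathcal F_n(L,\Delta)$ be the class of functions on $\R^n$ such that $\varphi-\frac L2\|\cdot\|^2$ is concave and $\varphi(0)-\inf\varphi\le\Delta$. Denote by $Q_n(M,\eps)$ the least $N$ for which some randomized algorithm, making at most $N$ queries, outputs an $(M,\eps)$-stationary point with probability at least $3/4$ for every function in this class and every oracle.

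We shall use the following result of Carmon, Duchi, Hinder and Sidford~\cite[Theorem~2 with $p=1$]{CDHS}. There is an absolute constant $c>0$ such that, if $n$ is large enough in terms of $L\Delta/\eps^2$, every randomized algorithm needs at least $cL\Delta/\eps^2$ queries to reach, with probability $1/2$, a gradient of norm at most $\eps$ on some function with $L$-Lipschitz gradient and initial gap at most $\Delta$.

Before stating the theorem, we analyze a derivative-free step. Given $\rho>0$, consider the probability density
\begin{equation}\label{eq:pi}
\pi(z):=\frac{2\rho^2}{n\omega_n}\|z\|^{-n-2}\quad\text{if }\|z\|\ge\rho,\qquad\pi(z):=0\quad\text{otherwise}.
\end{equation}

\begin{proposition}\label{p:search}
Let $\varphi\in\mathcal F_n(L,\Delta)$, and let $\zeta$ have density~\eqref{eq:pi} with $\rho:=\eps/\big(2\sqrt{M(M+L)}\big)$. If $\SM(x)>\eps$, then
\[
\E[\varphi(x)-\varphi(x+\zeta)]^+\ge\gamma:=\frac{L\eps^2}{2n(n+2)(M+L)^2}\Big(1+\frac LM\Big)^{-n/2}.
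\]
\end{proposition}

\begin{proof}
After a translation, $x=0$. Let $y$ attain the infimum $E:=\env(0)$, let $r:=\|y\|$, and let $q$ be the quadratic upper bound given by~\eqref{eq:descent} at $y$. The quadratic $q+\frac M2\|\cdot\|^2$ is at least $E$ everywhere and equals $E$ at $y$. Therefore
\begin{equation}\label{eq:ball}
q(z)-E=\frac{M+L}2\|z-y\|^2-\frac M2\|z\|^2=\frac L2\big(\|z-c\|^2-R^2\big),
\end{equation}
where $c:=(1+M/L)y$ and $R^2:=\|c\|^2M/(M+L)$. Taking $z=0$ gives
\[
\frac{\eps^2}{2M}<\varphi(0)-E\le\frac{M+L}2r^2,
\]
so $r>2\rho$. Let $\mathcal B$ be the closed ball with center $c$ and radius $R$. By~\eqref{eq:ball}, every $z\in\mathcal B$ satisfies $\|z-y\|\le\|z\|$, hence $\|z\|\ge r/2>\rho$. It also satisfies
\[
\varphi(0)-\varphi(z)\ge E-q(z)=\frac L2\big(R^2-\|z-c\|^2\big)\ge0.
\]
The Laplacian of $\|z\|^{-n-2}$ is $4(n+2)\|z\|^{-n-4}$, so $\pi$ is subharmonic near $\mathcal B$. Its mean over each sphere centered at $c$ and contained in $\mathcal B$ is thus at least $\pi(c)$. Consequently,
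\begin{align*}
\E[\varphi(0)-\varphi(\zeta)]^+&\ge\pi(c)\int_{\mathcal B}\frac L2\big(R^2-\|z-c\|^2\big)\,dz\\
&=\pi(c)\,\frac{L\omega_nR^{n+2}}{n+2}=\frac{2L\rho^2}{n(n+2)}\Big(\frac M{M+L}\Big)^{(n+2)/2}=\gamma.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{t:complexity}
Let $n\ge1$ and $L,\Delta,M,\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item If $M\ge600nL$, then $Q_n(M,\eps)\le3\lceil20L\Delta/\eps^2\rceil$. If $M\ge L$ and $n$ is large enough in terms of $L\Delta/\eps^2$, then $Q_n(M,\eps)+1\ge cL\Delta/(2\eps^2)$.
\item For every $M$,
\[
Q_n(M,\eps)\le1+8n(n+2)\Big(1+\frac ML\Big)^2\,\frac{L\Delta}{\eps^2}\Big(1+\frac LM\Big)^{n/2}.
\]
\item If $\eps^2<2M\Delta$, then
\[
Q_n(M,\eps)+1\ge\frac13\Big(1+\frac LM\Big)^{n/2}\Big(1-\frac{\eps^2}{2M\Delta}\Big)^{n/2}.
\]
In particular, $Q_n(M,\eps)+1\ge\frac15(1+L/M)^{n/2}$ if $\eps^2\le M\Delta/n$. These bounds persist if each query reveals $\varphi$ on an arbitrarily small neighborhood of the query point.
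\end{enumerate}
\end{theorem}

\begin{proof}
(i) The upper bound is Theorem~\ref{t:main} with $\Lambda=nL$ and $z_k=\xi_k-w_k/L$. For the lower bound, the functions of~\cite{CDHS} belong to $\mathcal F_n(L,\Delta)$, and an $(M,\eps)$-stationary point has a gradient of norm at most $\sqrt2\,\eps$ by Proposition~\ref{p:measure}(iii). It suffices to count the output as one more query.

(ii) Start at $x_0=0$. Draw independent vectors $\zeta_k$ as in Proposition~\ref{p:search}, and let $x_{k+1}$ be the point with the lower value among $x_k$ and $x_k+\zeta_k$. The total decrease is at most $\Delta$, so
\[
\gamma\sum_{k=0}^{K-1}\Prob\big(\SM(x_k)>\eps\big)\le\Delta .
\]
For $K=\lceil4\Delta/\gamma\rceil$, a uniformly chosen point among $x_0,\dots,x_{K-1}$ is $(M,\eps)$-stationary with probability at least $3/4$. Computing these points takes $K$ queries.

(iii) We hide a random family of wells in a plateau. Define $R,R'>0$ by
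\[
R^2:=\frac{2\Delta}L,\qquad (R')^2:=R^2\Big(1+\frac LM\Big)\Big(1-\frac{\eps^2}{2M\Delta}\Big).
\]
Let $\mathcal P$ be a Poisson point process on $\R^n$ with intensity $1/(\omega_n(R')^n)$, and set
\begin{equation}\label{eq:wells}
\varphi(x):=\min\Big\{0,\ \inf_{c\in\mathcal P}\frac L2\big(\|x-c\|^2-R^2\big)\Big\}.
\end{equation}
This function takes values in $[-\Delta,0]$, and $\varphi-\frac L2\|\cdot\|^2$ is an infimum of concave functions. So $\varphi\in\mathcal F_n(L,\Delta)$. Almost surely $\mathcal P$ is locally finite, and then $\varphi$ vanishes near every point at distance greater than $R$ from $\mathcal P$. Furthermore,
\begin{equation}\label{eq:wellenv}
\env(x)\le\frac{LM}{2(L+M)}\|x-c\|^2-\Delta,\quad\text{for all }c\in\mathcal P,
\end{equation}
and the right-hand side is less than $-\eps^2/(2M)$ exactly when $\|x-c\|<R'$.

Consider an algorithm making $N$ queries, and fix its internal randomness. Let $x_1,\dots,x_N$ be its queries and $\hat x$ its output when the objective is identically zero. These points do not depend on $\mathcal P$. With probability at least $1-(N+1)(R/R')^n$, all of them are at distance greater than $R$ from $\mathcal P$. In that case the algorithm behaves on~\eqref{eq:wells} as it does on the zero function, so it outputs $\hat x$, and $\varphi(\hat x)=0$. With probability $1-e^{-1}$, some point of $\mathcal P$ is at distance less than $R'$ from $\hat x$. When both events occur, \eqref{eq:wellenv} gives $\SM(\hat x)>\eps$.

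Averaging over the internal randomness, the success probability on the random function~\eqref{eq:wells} is at most $(N+1)(R/R')^n+e^{-1}$. Since $3/4-e^{-1}>1/3$, the first bound follows. The second one follows from $(1-\frac1{2n})^{n/2}\ge2^{-1/2}$.
\end{proof}

The construction in (iii) is a random covering in the spirit of Rogers~\cite{Rogers}: the balls of radius $R$ are very hard to hit, although the slightly larger balls of radius $R'$ cover a fixed fraction of the space.

\begin{remark}[Two thresholds]
Let $M\ge L$. If $\eps^2\le L\Delta/2$, then (iii) gives $Q_n(M,\eps)+1\ge\frac13(1+\frac L{2M})^{n/2}$. Hence a bound independent of the dimension requires $M=\Omega(nL)$, and the order of $M$ in Theorem~\ref{t:main} is optimal. If $\eps^2\le L\Delta/n$ and $L\Delta/\eps^2$ is polynomial in $n$, then (i)--(iii) show that $Q_n(M,\eps)$ is polynomial in $n$ if and only if $M=\Omega(nL/\log n)$. For $M<L$, the same factor $(1+L/M)^{n/2}$ describes the passage to global optimization.
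\end{remark}

We close this section by showing that neither randomization nor the upper-$\Ctwo$ structure can be dispensed with. The first proposition applies in particular to deterministic instances of the methods in~\cite{ACPT}.

\begin{proposition}\label{p:det}
Let $M>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item If $\eps^2<2L\Delta M/(L+M)$, a deterministic algorithm that finds $(M,\eps)$-stationary points on $\mathcal F_n(L,\Delta)$ needs at least $n$ queries.
\item No deterministic algorithm that always stops returns an $M$-supported point for every function in $\mathcal F_n(L,\Delta)$, even if $n=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be the queries and $\hat x$ the output on the zero function. We use~\eqref{eq:wells} with a single center $c=\hat x+d\nu$, where $\|\nu\|=1$ and $d>R$.

(i) If $N<n$, choose $\nu$ orthogonal to all $x_i-\hat x$, and let $R^2=2\Delta/L$. All queries are at distance at least $d$ from $c$, so the output is still $\hat x$. By~\eqref{eq:wellenv}, the lower limit of $\SM(\hat x)^2$ as $d\downarrow R$ is at least $2L\Delta M/(L+M)>\eps^2$.

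(ii) Take $R<d<R\sqrt{1+L/M}$, with $R\le\sqrt{2\Delta/L}$ so small that the closed ball with center $c$ and radius $R$ contains no query. The output is still $\hat x$. We have $\nabla\varphi(\hat x)=0$, while~\eqref{eq:wellenv}, with $LR^2/2$ in place of $\Delta$, gives $\SM(\hat x)>0$. By Proposition~\ref{p:measure}(ii), $\hat x$ is not $M$-supported.
\end{proof}

The second one uses the classical device of a hidden cone~\cite{NY}.

\begin{proposition}\label{p:dc}
For a unit vector $\nu\in\R^n$, let $\varphi:=g-h$, where
\[
g(x):=\|x\|+\tfrac12\|x\|^2,\qquad h(x):=\max\{\tfrac12\|x\|,\,2\langle\nu,x\rangle\},
\]
so that $\varphi(0)-\inf\varphi=1/2$. Suppose that an algorithm knows $g$ and makes $N$ queries to $h$, the oracle returning the subgradient $0$ at the origin. If, for every $\nu$, it finds with probability at least $3/4$ a point $x$ with $\varphi'(x;d)\ge-\|d\|/4$ for all $d$, then $N+1\ge\frac34e^{n/32}$.
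\end{proposition}

\begin{proof}
Let $C:=\{x\ne0:\langle\nu,x\rangle\ge\|x\|/4\}$. Outside $C$, the answers of the oracle are those for $\frac12\|\cdot\|$. We have $\varphi'(0;\nu)=-1$, and $\varphi'(x;-x/\|x\|)\le-1/2$ for nonzero $x\notin C$. So a successful output lies in $C$. If $\nu$ is uniform on the sphere, a fixed point belongs to $C$ with probability at most $e^{-n/32}$, by the spherical cap estimate~\cite[Lemma~2.2]{Ball}. As in the proof of Theorem~\ref{t:complexity}(iii), a union bound over the $N$ queries and the output for $h=\frac12\|\cdot\|$ bounds the success probability by $(N+1)e^{-n/32}$.
\end{proof}

\section{Minimum sum-of-squares clustering problem}\label{sect:mssc}

The main application in~\cite{ACPT} is the clustering of data $a^1,\dots,a^p\in\R^s$ into $\ell$ groups, through the minimization of
\[
\varphi_{MSC}(X):=\frac1p\sum_{j=1}^p\min_{1\le t\le\ell}\|x^t-a^j\|^2,\qquad X=(x^1,\dots,x^\ell)\in\R^{s\times\ell}.
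\]
Here $n=s\ell$, the norm is the Frobenius norm, and $\varphi_{MSC}$ is a minimum of $\ell^p$ quadratics.

Given $X$, assign each data point to a nearest centroid, and let $q_t$ be the number of points assigned to $x^t$. Freezing this assignment yields a quadratic function that majorizes $\varphi_{MSC}$ and agrees with it at $X$. Its gradient $w$ at $X$ belongs to $\partial\varphi_{MSC}(X)$, and its Hessian is
\[
H=\frac2p\blkdiag(q_1I_s,\dots,q_\ell I_s).
\]
Since $\sum_tq_t=p$, we have $\lambda_{\max}(H)\le2$ and $\tr H=2s$. The regularized Newton direction $d:=-(H+\alpha I)^{-1}w$ of~\cite[Section~6]{ACPT}, with $\alpha>0$, satisfies
\[
\varphi_{MSC}(X+d)\le\varphi_{MSC}(X)+\langle w,d\rangle+\frac12\langle Hd,d\rangle\le\varphi_{MSC}(X)-\frac{\|w\|^2}{2(2+\alpha)}.
\]
Thus Assumption~\ref{a:main} holds with $L=2+\alpha$ and $\Lambda=2s$, and the full Newton step is admissible in step~\ref{step:descent}. As $\varphi_{MSC}\ge0$, Theorem~\ref{t:main} gives the following.

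\begin{corollary}
Suppose that $\Delta:=\varphi_{MSC}(X_0)>0$. Run Algorithm~\ref{alg:1} with the regularized Newton step, $K=\lceil20(2+\alpha)\Delta/\eps^2\rceil$ and $T=\Delta/(2sK)$. With probability at least $3/4$, the output $X$ satisfies
\[
\varphi_{MSC}(Y)\ge\varphi_{MSC}(X)-\eps\|Y-X\|-600\,s\,\|Y-X\|^2,\quad\text{for all }Y\in\R^{s\times\ell}.
\]
\end{corollary}

Apart from drawing the random variables, an iteration takes $O(p\ell s)$ arithmetic operations, like an iteration of the K-means method. The inequality accounts for all $\ell^p$ reassignments of the data at once, and its constants involve neither $p$ nor $\ell$.

\section{Conclusion}\label{sect:conc}

The descent lemma for upper-$\Ctwo$ functions is a one-sided estimate, and the stationarity it delivers by itself is weak. We proved that a randomly perturbed subgradient method spends most of its iterations at points where the opposite estimate holds as well. As a result, approximate d-stationarity can be reached with the optimal number $O(L\Delta/\eps^2)$ of queries, and it can be certified at polylogarithmic cost. The constant $M=O(nL)$ in this guarantee has the optimal order, and below it the complexity grows like $(1+L/M)^{n/2}$.

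Some questions remain. For $M<600nL$, our upper and lower bounds differ by a factor polynomial in $n$ and $L\Delta/\eps^2$, and we do not know the exact dependence on $\eps$ in that range. The guarantees are of first order, so they do not exclude smooth saddle points. Finally, we have made no attempt to optimize the numerical constants, and the practical behavior of the method is still to be evaluated.

\end{document}
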